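\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\P{{\mathcal P}}
\def\S{{\mathcal S}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\uSdim}{\overline{\rm Sdim}\,}

\begin{document}
\title[Universal extensions and stability conditions]{Universal extensions and stability conditions of global dimension less than one}
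\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta--Ouchi--Takahashi characterized the derived categories of Dynkin quivers in terms of the Serre dimension and of the global dimension of stability conditions.
We give a short proof of their theorem.
One universal extension lemma, applied twice, identifies the heart with the module category of a representation-finite quiver.
Neither Hochschild homology nor the classification of locally finite triangulated categories is needed.
\end{abstract}
\maketitle

\section{Introduction}
Many finiteness conditions in representation theory single out the Dynkin diagrams.
The model is Gabriel's theorem on quivers with finitely many indecomposable representations (\cite{Gab}).
Kikuta--Ouchi--Takahashi found an analogue for triangulated categories (\cite[Theorem 5.12]{KOT}).
It involves two invariants: the upper Serre dimension $\uSdim\T$, which comes from the entropy of the Serre functor (\cite{DHKK,EL,KOT}), and the global dimension $\gldim\sigma$ of a Bridgeland stability condition, due to Ikeda--Qiu (\cite{IQ,Qiu1}).

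The aim of this paper is a simpler proof of that theorem.

\begin{thm*}[Theorem \ref{main}]
Let $\T\neq0$ be equivalent to the perfect derived category of a smooth proper dg $\CC$-algebra, and let $\S$ be its Serre functor.
If $\T$ admits no nontrivial orthogonal decomposition, then these three conditions are equivalent.
\begin{enumerate}
\item $\T\simeq\D^b(\md\CC Q)$ for a Dynkin quiver $Q$.
\item $\uSdim\T<1$, and some stability condition on $\T$ is of Gepner type.
\item Some stability condition $\sigma$ on $\T$ satisfies $\gldim\sigma<1$.
\end{enumerate}
\end{thm*}
As in \cite{KOT}, Gepner type in (ii) is meant with respect to the Serre functor.

The substance of the theorem is the implication (iii)$\Rightarrow$(i).
Once indecomposable objects are known to be stable, the proof in \cite[Section 5.1]{KOT} has three stages.
Local finiteness of $\T$ is deduced from the finite dimensionality and the additivity of Hochschild homology.
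A full strong exceptional collection is then built by choosing objects of minimal phase in successive orthogonal complements.
Finally, the theorem of Auslander, Happel and Beligiannis on algebras with a locally finite derived category produces the quiver.
Qiu extended the result to more general triangulated categories (\cite[Theorem 3.2]{Qiu2}).
His proof reuses the argument of \cite{KOT} for local finiteness and ends with the classification of Xiao--Zhu (\cite{XZ}).
These are the two proofs known to us, and both obtain the quiver from a structure theorem for locally finite triangulated categories.

We read the quiver off the heart of $\sigma$ instead.
When $\gldim\sigma<1$, the group $\Ext^1(E,F)$ between stable objects can be nonzero only if $E$ has the larger phase.
Hence all extensions among finitely many stable objects of the heart can be killed in a single pass (Lemma \ref{univ}).
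Applied to the summands of a generator, this gives a tilting object, and linear algebra then shows that the heart has finitely many stable objects.
Applied to all of these, it gives a projective generator of the heart.
The external inputs are only the tilting theorem, the description of hereditary algebras by quivers, and the easy half of Gabriel's theorem, which is a dimension count.

Several ingredients are borrowed.
Lemma \ref{split} is due to Qiu (\cite[Lemma 3.3]{Qiu1}).
Iterated universal extensions are the standardization procedure of Dlab--Ringel (\cite{DR}), which Hille--Perling used to turn exceptional sequences into tilting objects (\cite{HP}); our sequences need not be exceptional, but the construction is the same.
The idea of looking at short intervals of phases in Lemma \ref{finite} is from \cite[Lemma 5.6]{KOT}.
Our contribution is to combine them so that Hochschild homology, the full strong exceptional collection and the structure theorem all drop out.

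For completeness we also give direct proofs of the other two implications, without claiming new ideas there.
They include the inequality $\uSdim\T\le\gldim\sigma$ of \cite[Theorem 4.2]{KOT} and a uniform construction of the Gepner type stability condition, which Kajiura--Saito--Takahashi obtained from matrix factorizations (\cite{KST}).
No result of \cite{KOT} is assumed. Its theorems on fractional Calabi--Yau categories and on curves are not discussed.

Section 2 collects the definitions and the classical results that we quote.
Section 3 treats stability conditions of Gepner type.
Section 4 proves (iii)$\Rightarrow$(i), independently of Section 3, and then concludes.

\section{Preliminaries}
\subsection{Notation}
We fix a nonzero triangulated category $\T\simeq\perf(A)$, with $A$ a smooth proper dg $\CC$-algebra.
It has a Serre functor $\S$.
We put $\Ext^k(E,F):=\Hom(E,F[k])$.
The space $\bigoplus_k\Ext^k(E,F)$ is finite dimensional, so $\chi(E,F):=\sum_k(-1)^k\dim\Ext^k(E,F)$ is a bilinear form on the Grothendieck group $K(\T)$.

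We write $\thick(-)$ for the smallest thick subcategory containing given objects.
An object $G$ is a {\it split-generator} if $\thick(G)=\T$; the module $A$ is one.
A {\it tilting object} is a split-generator $P$ with $\Ext^k(P,P)=0$ for $k\ne0$.
We call $\T$ {\it connected} if it admits no nontrivial orthogonal decomposition.
For a finite dimensional algebra $B$, the category of finitely generated right modules is $\md B$, and $\D^b(Q):=\D^b(\md\CC Q)$.
A Dynkin quiver is an orientation of a connected diagram of type ADE.

\subsection{Serre dimension}
For any split-generator $G$, the entropy $h_t(\S)<+\infty$ of the Serre functor is computed by the formula (\cite[Theorem 2.7]{DHKK})
\begin{equation}\label{entropy}
h_t(\S)=\lim_{n\to+\infty}\frac1n\log\sum_{m\in\ZZ}\dim\Hom(G,\S^nG[m])\,e^{-mt}.
\end{equation}
The {\it upper Serre dimension} is $\uSdim\T:=\lim_{t\to+\infty}h_t(\S)/t$.

\subsection{Stability conditions}
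Let $\Lambda$ be a free quotient of $K(\T)$ of finite rank, to which the action of autoequivalences descends, and choose a norm on $\Lambda\otimes\RR$.
We regard $\Lambda$ as part of the data of a stability condition.

\begin{defn}[\cite{Bri}]\label{stab}
A {\it stability condition} $\sigma=(Z,\P)$ is a homomorphism $Z:\Lambda\to\CC$ together with full additive subcategories $\P(\phi)\subset\T$, $\phi\in\RR$, subject to the axioms below.
A nonzero $E\in\P(\phi)$ is called {\it semistable} of {\it phase} $\phi(E):=\phi$.
\begin{enumerate}
\item $Z(E)\in\RR_{>0}\,e^{\sqrt{-1}\pi\phi(E)}$ for semistable $E$.
\item $\P(\phi)[1]=\P(\phi+1)$.
\item $\Hom(\P(\phi),\P(\psi))=0$ for $\phi>\psi$.
\item Every nonzero $E$ has a {\it Harder--Narasimhan filtration}: exact triangles $E_{i-1}\to E_i\to A_i\to E_{i-1}[1]$, $1\le i\le p$, with $E_0=0$, $E_p=E$, and $A_1,\dots,A_p$ semistable of strictly decreasing phases.
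\item The ratio $\|E\|/|Z(E)|$ is bounded on semistable objects.
\end{enumerate}
\end{defn}
Each $\P(\phi)$ is abelian, and its short exact sequences give exact triangles in $\T$ (\cite[Lemma 5.2]{Bri}).
Its simple objects are called {\it stable}.
For an interval $J$, we denote by $\P(J)$ the extension closure of the $\P(\phi)$ with $\phi\in J$.
It consists of the objects whose factors $A_i$ have phases in $J$.

\begin{defn}[\cite{IQ,Tod}]
The {\it global dimension} of $\sigma$ is
\[
\gldim\sigma:=\sup\{\phi(F)-\phi(E)\mid E,F\text{ semistable},\ \Hom(E,F)\neq0\}.
\]
We say that $\sigma$ is of {\it Gepner type}, with parameter $\mu\in\CC$, if $Z\circ\S=e^{\sqrt{-1}\pi\mu}Z$ and $\S\P(\phi)=\P(\phi+{\rm Re}\,\mu)$ for all $\phi$.
\end{defn}

\subsection{Tilting objects and quivers}
The implication (iii)$\Rightarrow$(i) uses the next two classical theorems.

\begin{thm}[\cite{Kel1}]\label{tilting}
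If $P\in\T$ is a tilting object and $B=\End(P)$, there is an exact equivalence $\T\simeq\perf(B)\subset\D^b(\md B)$ sending $P$ to $B$.
\end{thm}
In this case $K(\T)$ is finitely generated, by the classes of the indecomposable projective $B$-modules.

\begin{thm}[{\cite{Gab}, \cite[Chapter VII]{ASS}}]\label{gabriel}
Let $B$ be a finite dimensional $\CC$-algebra such that $\Ext^2_B$ vanishes on $\md B$.
Then $\md B\simeq\md\CC Q$ for a finite acyclic quiver $Q$.
If $Q$ is connected and has only finitely many indecomposable representations, then $Q$ is Dynkin.
\end{thm}
We recall Tits' argument for the last assertion.
For a dimension vector $x\neq0$, the group $\bigl(\prod_i{\rm GL}_{x_i}\bigr)/\CC^*$ has finitely many orbits on the space of representations.
Comparing dimensions gives $q(x):=\sum_ix_i^2-\sum_{i\to j}x_ix_j\ge1$.
As $q(x)\ge q(|x|)$ for every integer vector $x$, the form $q$ is positive definite, and this characterizes the ADE diagrams.

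The following facts are needed only for (i)$\Rightarrow$(ii).
Let $Q$ be a Dynkin quiver with vertex set $I$ and Coxeter number $h$.
Write $i\sim j$ for adjacent vertices, choose $\epsilon:I\to\{0,1\}$ with $\epsilon(i)\ne\epsilon(j)$ for $i\sim j$, and put $\tau:=\S[-1]$ on $\D^b(Q)$.

\begin{thm}\label{ADE}
With this notation, we have:
\begin{enumerate}
\item {\rm(\cite[Sections I.4 and I.5]{Hap})}
The Auslander--Reiten quiver of $\D^b(Q)$ is $\ZZ Q$.
That is, the indecomposable objects are listed without repetition as $X_{i,m}$, with $i\in I$ and $m\in\epsilon(i)+2\ZZ$, the arrows are $X_{i,m}\to X_{j,m+1}$ for $i\sim j$, and $\tau X_{i,m}\cong X_{i,m-2}$.
Moreover $\Hom(X_{i,m},X_{j,l})=0$ for $m>l$, and there are exact triangles
\begin{equation}\label{mesh}
X_{i,m-1}\to\bigoplus_{j\sim i}X_{j,m}\to X_{i,m+1}\to X_{i,m-1}[1].
\end{equation}
\item {\rm(\cite[8.3 (2)]{Kel2})} $\tau^{-h}\cong[2]$.
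\item {\rm(\cite[Chapter 1]{GHJ})}
The adjacency matrix has Perron--Frobenius eigenvalue $2\cos(\pi/h)$: there are $u_i>0$ with $\sum_{j\sim i}u_j=2\cos(\pi/h)\,u_i$ for all $i\in I$.
\end{enumerate}
\end{thm}

\section{Gepner type stability conditions}
This section supplies the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii).
The first proposition follows from Serre duality, as in \cite[Theorem 4.2, Corollary 4.4]{KOT} and \cite[Section 3]{Qiu1}.

\begin{prop}\label{serre}
Every stability condition $\sigma$ satisfies $\uSdim\T\le\gldim\sigma$.
If $\sigma$ is of Gepner type with parameter $\mu$, both sides equal ${\rm Re}\,\mu$.
\end{prop}
\begin{proof}
Choose a split-generator $G$ and $w\geq0$ with $G\in\P([0,w])$.
For the inequality we may assume that $d:=\gldim\sigma$ is finite.
If $E\in\P((-\infty,c])$, then $\Hom(F,\S E)\cong\Hom(E,F)^*=0$ for every semistable $F$ of phase greater than $c+d$, so $\S E\in\P((-\infty,c+d])$.
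Thus $\S^nG\in\P((-\infty,w+nd])$, and every nonzero term of \eqref{entropy} has $-m\le w+nd$.
Hence $h_t(\S)\le h_0(\S)+dt$ for $t>0$, and $\uSdim\T\le d$.

Let $\sigma$ be of Gepner type and put $s:={\rm Re}\,\mu$.
If $E,F$ are semistable and $\Hom(E,F)\ne0$, then $\Hom(F,\S E)\ne0$, so $\phi(F)\le\phi(E)+s$.
Therefore $\gldim\sigma\le s$.
Since $G$ is a split-generator, for each $n$ there is an $m$ with $\Hom(G,\S^nG[m])\neq0$.
The phases of $\S^nG[m]$ are at least $ns+m$, so $ns+m-w\le\gldim\sigma\le s$.
This term of \eqref{entropy} alone gives $h_t(\S)\ge st$ for $t>0$.
We obtain $s\le\uSdim\T\le\gldim\sigma\le s$.
\end{proof}

The next result is due to Kajiura--Saito--Takahashi (\cite[Theorem 4.2]{KST}); a computation inside $\D^b(Q)$ is in \cite[Section 6]{CQ}.
The central charge below is the classical projection of the root lattice to the Coxeter plane (compare \cite{QZ} and \cite[Section 3.1]{FHQ}).

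\begin{prop}\label{gepner}
For a Dynkin quiver $Q$, the category $\D^b(Q)$ has a stability condition of Gepner type with parameter $1-2/h$.
\end{prop}
\begin{proof}
We use Theorem \ref{ADE} and take $\Lambda=K(\D^b(Q))\cong\ZZ^I$.
By \eqref{mesh}, the $|I|$ classes $[X_{i,\epsilon(i)}]$ generate $\Lambda$, so they form a basis.
Define $Z$ on this basis by
\begin{equation}\label{charge}
Z(X_{i,m})=u_i\,e^{\sqrt{-1}\pi m/h}.
\end{equation}
Both sides of \eqref{charge} satisfy the recursion $f(i,m-1)+f(i,m+1)=\sum_{j\sim i}f(j,m)$, the left by \eqref{mesh} and the right by the choice of the $u_i$.
So \eqref{charge} holds for every $X_{i,m}$.

Let $\P(\phi)$ consist of the finite direct sums of objects $X_{i,m}$ with $m/h=\phi$.
Axioms (i) and (iii) of Definition \ref{stab} are immediate, and (iv) follows by sorting the indecomposable summands of an object by $m$.
The shift preserves the arrows of $\ZZ Q$ and commutes with $\tau$.
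As $Q$ is connected, the shift therefore raises $m$ by a constant, which is $h$ because $\tau^{-h}\cong[2]$.
This proves (ii).
Since $\tau^{-h}\cong[2]$, the indecomposable objects have finitely many classes in $\Lambda$, so (v) holds for them.
It extends to all semistable objects because $|Z|$ is additive on each $\P(\phi)$.

Finally, $\S X_{i,m}\cong X_{i,m-2}[1]$.
Thus $\S$ raises phases by $1-2/h$ and multiplies $Z$ by $e^{\sqrt{-1}\pi(1-2/h)}$.
\end{proof}

\section{Global dimension less than one}
Up to Proposition \ref{heart}, we fix a stability condition $\sigma=(Z,\P)$ with $d:=\gldim\sigma<1$, and we write $\A:=\P((0,1])$ for its heart.
For semistable $E$ and $F$, the definitions give
\begin{equation}\label{window}
\Ext^k(E,F)\ne0\quad\Longrightarrow\quad 0\le\phi(F)+k-\phi(E)\le d.
\end{equation}
In particular,
\begin{align}
\Ext^1(E,F)&=0\quad\text{for semistable $E,F$ with }\phi(E)\le\phi(F),\label{directed}\\
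\Ext^k(E,F)&=0\quad\text{for }E,F\in\A\text{ and }k\ne0,1.\label{hered}
\end{align}

\begin{lem}[{\cite[Lemma 3.3]{Qiu1}}]\label{split}
Every object of $\T$ is a finite direct sum of stable objects.
\end{lem}
\begin{proof}
By \eqref{directed}, the maps $A_i\to E_{i-1}[1]$ in a Harder--Narasimhan filtration vanish, so every object is the direct sum of its semistable factors.
By \eqref{directed} again, all short exact sequences in $\P(\phi)$ split.
Hence a semistable object $E$ is stable or decomposable, and we finish by induction on $\dim\End(E)$.
\end{proof}

The next lemma is the main tool (cf.\ \cite{DR} and \cite[Section 4]{HP}).

\begin{lem}\label{univ}
Let $E_1,\dots,E_n\in\A$ be stable.
There is an object $P$ in their extension closure such that
\[
\thick(P)=\thick(E_1,\dots,E_n)\quad\text{and}\quad\Ext^1(P,E_i)=0\ \text{ for all }i.
\]
If $\bigoplus_iE_i$ is a split-generator, then $P$ is a tilting object.
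\end{lem}
\begin{proof}
We use induction on $n$, with $P=0$ for $n=0$.
Let $E_1$ have the smallest phase, so that $\Ext^1(E_1,E_i)=0$ for all $i$ by \eqref{directed}.
Let $P'$ be the object obtained for $E_2,\dots,E_n$.
A basis of $\Ext^1(P',E_1)$ defines a map $\xi$ and an exact triangle
\[
E_1^{\oplus r}\to U\to P'\xrightarrow{\ \xi\ }E_1^{\oplus r}[1].
\]
For each $i$ we get an exact sequence
\[
\Hom(E_1^{\oplus r},E_i)\to\Ext^1(P',E_i)\to\Ext^1(U,E_i)\to0.
\]
Its first map is onto: for $i=1$ by the choice of $\xi$, and for $i>1$ because the target is zero.
So $\Ext^1(U,E_i)=0$ for all $i$.
Since $\thick(E_1,U)=\thick(E_1,P')$, we can take $P:=E_1\oplus U$.

As $P$ is an iterated extension of the $E_i$, we also have $\Ext^1(P,P)=0$.
Together with \eqref{hered}, this gives the last assertion.
\end{proof}

\begin{lem}\label{finite}
Up to isomorphism, $\A$ contains only finitely many stable objects.
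\end{lem}
\begin{proof}
Decompose a split-generator into stable summands, shift each of them into $\A$, and apply Lemma \ref{univ}.
We get a tilting object, so $K(\T)$ has finite rank by Theorem \ref{tilting}.

Let $E_1,\dots,E_n$ be pairwise non-isomorphic stable objects whose phases lie in an interval of length less than $1-d$, numbered so that $\phi(E_1)\le\dots\le\phi(E_n)$.
By \eqref{window}, $\Ext^k(E_i,E_j)=0$ for $k\neq0$, so $\chi(E_i,E_j)=\dim\Hom(E_i,E_j)$.
This number is positive for $i=j$.
It is zero for $i>j$, by \eqref{window} if the phases differ and by Schur's lemma if they agree.
The matrix $(\chi(E_i,E_j))$ is therefore nonsingular, and $n\le{\rm rank}\,K(\T)$.
Finitely many such intervals cover $(0,1]$.
\end{proof}

\begin{prop}\label{heart}
If $\T$ is connected, then $\A\simeq\md\CC Q$ and $\T\simeq\D^b(Q)$ for a Dynkin quiver $Q$.
\end{prop}
\begin{proof}
Apply Lemma \ref{univ} to the finite list of all stable objects of $\A$, whose sum is a split-generator by Lemma \ref{split}.
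In view of \eqref{hered}, we get a tilting object $P\in\A$ with $\Ext^k(P,E)=0$ for all $E\in\A$ and $k\ne0$.
Put $B:=\End(P)$, and let $\Phi:\T\to\perf(B)$ be the equivalence of Theorem \ref{tilting}.

Since $H^k(\Phi E)\cong\Ext^k(P,E)$, the functor $\Phi$ sends $\A$ into $\md B$.
By Lemma \ref{split}, each object of $\T$ is a direct sum of shifts of objects of $\A$.
So the cohomology modules of any perfect complex lie in the essential image of $\A$.
Every module in $\md B$ is such a cohomology module, being the cokernel of a map $B^{\oplus a}\to B^{\oplus b}$.
Thus $\Phi$ restricts to an equivalence $\A\simeq\md B$.

Now $\Ext^2_B(\Phi E,\Phi F)\cong\Ext^2(E,F)=0$ for $E,F\in\A$ by \eqref{hered}.
Hence $\perf(B)=\D^b(\md B)$, and Theorem \ref{gabriel} gives an acyclic quiver $Q$ with $\A\simeq\md\CC Q$ and $\T\simeq\D^b(Q)$.
The quiver is connected because $\T$ is, and it has finitely many indecomposable representations by Lemmas \ref{split} and \ref{finite}.
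So it is Dynkin.
\end{proof}

We can now prove the theorem of Kikuta--Ouchi--Takahashi.

\begin{thm}[{\cite[Theorem 5.12]{KOT}}]\label{main}
For connected $\T$, these three conditions are equivalent.
\begin{enumerate}
\item $\T\simeq\D^b(Q)$ for a Dynkin quiver $Q$.
\item $\uSdim\T<1$, and some stability condition on $\T$ is of Gepner type.
\item Some stability condition $\sigma$ on $\T$ satisfies $\gldim\sigma<1$.
\end{enumerate}
\end{thm}
\begin{proof}
Under (i), Proposition \ref{gepner} provides a stability condition of Gepner type, and $\uSdim\T=1-2/h<1$ by Proposition \ref{serre}. This is (ii).
Under (ii), the Gepner type stability condition $\sigma$ has $\gldim\sigma=\uSdim\T<1$ by Proposition \ref{serre}. This is (iii).
Finally, (iii) implies (i) by Proposition \ref{heart}.
\end{proof}

\end{document}
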